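\documentclass[11pt, fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\nest}{\mathrm{nest}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Wreach}{\mathrm{WReach}}
\newcommand{\Sreach}{\mathrm{SReach}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\minor}{\preccurlyeq}

\title{The Splitter Game and the Generalised Colouring Numbers\\
on Nowhere Dense Classes}
\author{Claude}
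\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Grohe, Kreutzer, and Siebertz characterised nowhere dense
classes of graphs by the splitter game, which has become the standard
induction scheme for algorithms on these classes. For graphs that
exclude $K_t$ as a minor at depth $\Oof(r)$, the known bound on the
length of the radius-$r$ game is doubly exponential in $rt$. We
determine the maximum length up to a factor polynomial in $r$ and $t$:
it is $\binom{r+t}{t}$. In particular, it is polynomial in $t$ for
fixed $r$, and polynomial in $r$ for fixed $t$. Splitter's moves can be
computed in time linear in the size of the graph. We then show that
the same binomial coefficient governs the gap between the weak and the
strong colouring numbers. If a graph has no subdivision of $K_t$ with
paths of length at most $2r$, then
$\wcol_r\leq\mathrm{poly}(r,t)\binom{r+t}{t}\cdot c\log(2c)$, where
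$c=\col_{4r}$. In both results the binomial coefficient is necessary
already for graphs of treewidth $t-2$.
\end{abstract}

\section{Introduction}

The \emph{treedepth} of a graph can be described by a game. In every
round one player, \emph{connector}, restricts the graph to a connected
component, and the other player, \emph{splitter}, deletes a vertex.
The treedepth is the number of rounds that splitter needs to make the
graph empty. If connector has to choose a ball of radius $r$ in place
of a component, we obtain the \emph{radius-$r$ splitter game} of
Grohe, Kreutzer, and Siebertz~\cite{gks}.

A class of graphs is \emph{nowhere dense}, in the sense of
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{nowheredense}, if for every
$r$ some complete graph is excluded as a depth-$r$ minor. By~\cite{gks},
this happens exactly when for every $r$ splitter wins the radius-$r$
game in a bounded number of rounds. Induction on the number of
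remaining rounds underlies the algorithms for first-order
model-checking~\cite{gks}, query enumeration~\cite{ssv}, and
counting~\cite{counting} on nowhere dense classes, as well as the
decompositions of~\cite{bushes}. The length of the game controls the
depth of the recursion in these results.

How long can the game last if $K_t$ is excluded at depth $\Oof(r)$?
The proof in~\cite{gks} goes through uniform quasi-wideness. Together
with the estimates of Pilipczuk, Siebertz, and Toru\'nczyk~\cite{pst},
it gives a bound involving $t^{(4t+1)^{2rt}}$, and we are not aware of
a better general bound. Kreutzer, Pilipczuk, Rabinovich, and
Siebertz~\cite{kprs} found a much faster strategy for classes of
bounded expansion: splitter wins within $\wcol_{2r}(G)$ rounds, where
$\wcol$ is the weak colouring number of Kierstead and Yang~\cite{ky}.
This applies particularly well when $K_t$ is excluded as a minor at
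\emph{all} depths, as van den Heuvel et al.~\cite{minorfree} proved that
then $\wcol_r(G)\leq\binom{r+t-2}{t-2}(t-3)(2r+1)$ for $t\geq4$. On
nowhere dense classes, however, the colouring numbers may be unbounded.
Graphs of large girth and large minimum degree have large colouring
numbers, although they exclude even $K_3$ as a shallow minor.

In this paper we show that splitter nevertheless wins about as fast on
nowhere dense classes as on minor-free ones. If $G$ has no depth-$2r$
minor $K_t$, then she wins the radius-$r$ game in
\[
\Oof(r^2t^4\cdot Q\log Q)\ \text{ rounds, where }\ Q=\binom{r+t}{t}
\]
(Theorem~\ref{thm:main}). Her strategy is deterministic and can be
computed efficiently. On the other hand, there are graphs of treewidth
$t-2$ on which she needs $Q/(r+1)^2$ rounds
(Theorem~\ref{thm:lower}). This determines the maximum length of the
game up to a polynomial factor, in the whole range of $r$ and $t$. For
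fixed $r\geq4$ and large $t$, the upper bound improves the one above
even for $K_t$-minor-free graphs, from order $t^{2r+1}$ to order
$t^{r+4}\log t$.

Finally, we return to the colouring numbers and prove a converse of
the theorem of Kreutzer et al. If $c=\col_{4r}(G)$ is the strong
$4r$-colouring number, then $\wcol_r(G)$ exceeds the length of the
radius-$2r$ game by a factor of at most $\Oof(r^2c\log(2c))$. Our proof
extracts a binary tree of nested subgraphs of small radius. It can be
seen as a local counterpart of the theorems that bound treedepth in
terms of treewidth and excluded trees~\cite{kr,cnp}. It also yields
\[
\wcol_r(G)=\Oof\bigl(r^2\cdot Q\log Q\cdot c\log(2c)\bigr)
\]
whenever $G$ has no subdivision of $K_t$ with paths of length at most
$2r$ (Corollary~\ref{cor:wcol}). Hence on every nowhere dense class,
$\wcol_r$ is almost linear in $\col_{4r}$, whereas the general
inequality of~\cite{ky} is $\wcol_r\leq(\col_r)^r$. We refer
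to~\cite{survey} for a survey of these parameters.

\section{Preliminaries}

\subparagraph*{Notation.} Graphs are finite and simple, and
$\|G\|=|V(G)|+|E(G)|$. The length of a path counts its edges, and
$N_r^G(v)$ is the ball of radius $r$ around $v$ in $G$. The
\emph{radius} of a vertex set is the radius of the subgraph that it
induces. Logarithms are binary unless a base is given, and
$\Oof(\cdot)$ hides only absolute constants. Throughout, $r\geq1$ and
$t\geq3$ are integers, and
\[
Q:=\binom{r+t}{t}.
\]
This is the number of non-decreasing sequences of length $t$ over an
ordered set of size $r+1$. Note that $Q\geq rt+1$.

\subparagraph*{Generalised colouring numbers.} Let $L$ be a linear
order of $V(G)$. The set $\Wreach_r[G,L,u]$ consists of all $v$ such
that some $u$--$v$ path of length at most $r$ has $v$ as its smallest
vertex. The set $\Sreach_r[G,L,u]$ consists of all $v\leq_Lu$ such that
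some $u$--$v$ path of length at most $r$ has only internal vertices
larger than $u$. Both sets contain $u$. The weak and the strong
$r$-colouring numbers are
\[
\wcol_r(G)=\min_L\max_u|\Wreach_r[G,L,u]|,\qquad
\col_r(G)=\min_L\max_u|\Sreach_r[G,L,u]|.
\]
Kierstead and Yang~\cite{ky} showed that
\begin{equation}\label{eq:ky}
\col_r(G)\leq\wcol_r(G)\leq\col_r(G)^r.
\end{equation}

\subparagraph*{Shallow minors and nowhere denseness.} We write
$K_t\minor_rG$ if $G$ has $t$ disjoint vertex sets of radius at most
$r$, every two of which are joined by an edge. A class is \emph{nowhere
dense} if for every $r$ there is a $t$ such that $K_t\not\minor_rG$ for
all its members $G$. A subdivision of $K_t$ is \emph{$r$-shallow} if
every edge is replaced by a path of length at most $2r$. Cutting these
paths in the middle shows that a graph $G$ containing such a
subdivision satisfies $K_t\minor_rG$.

\subparagraph*{The splitter game.} A position of the radius-$r$ game
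is a set $A\subseteq V(G)$, the \emph{arena}, which is initially
$V(G)$. In one round, connector picks $v\in A$, splitter picks
$w\in N_r^{G[A]}(v)$, and the arena becomes
$N_r^{G[A]}(v)\setminus\{w\}$. Splitter has won when the arena is
empty. We write $\spl_r(G)$ for the least number of rounds in which she
can force a win. We will compare our results with the following two
theorems, but we do not use them.

\begin{theorem}[Grohe et al.~\cite{gks}]
A class of graphs is nowhere dense if and only if $\spl_r$ is bounded
on it for every $r$.
\end{theorem}

\begin{theorem}[Kreutzer et al.~\cite{kprs}]\label{thm:kprs}
Every graph $G$ satisfies $\spl_r(G)\leq\wcol_{2r}(G)$.
\end{theorem}

\section{The splitter game on graphs excluding a shallow minor}
\label{sec:game}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
If $K_t\not\minor_{2r}G$, then splitter wins the radius-$r$ game on $G$
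within $\ell=\Oof(r^2t^4\,Q\log Q)$ rounds. Her moves can be computed
deterministically in time $\ell^{\Oof(1)}\cdot\|G\|$, and this time is
also polynomial in $r+t+\|G\|$.
\end{theorem}

We measure progress by the distances from a vertex to the nearest
deleted vertices. This is a truncated form of the projection profiles
used in kernelisation~\cite{drange,neighbourhood}. Let
$S\subseteq V(G)$ and $u\notin S$. An \emph{$S$-path} is a path whose
last vertex, and no other, belongs to $S$. For $s\in S$, let $d_S(u,s)$
be the least length of an $S$-path from $u$ to $s$, or $\infty$ if there
is none. List those values $d_S(u,s)$, $s\in S$, that are at most $r$
in non-decreasing order, with multiplicities, and append copies of
$\infty$. The first $t$ entries form the \emph{profile} $\pi_S(u)$.
There are $Q$ possible profiles, and we compare them lexicographically.

With respect to $S$, we call $u$ \emph{saturated} if all entries of
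$\pi_S(u)$ are finite. We call a vertex $z\notin S$ \emph{useful} for
$u$ if $\dist_{G-S}(u,z)$ is at most $r$ and strictly smaller than the
last entry of $\pi_S(u)$. In this case all vertices on a shortest
$u$--$z$ path in $G-S$ are useful for $u$.

\begin{lemma}\label{lem:profile}
Let $S\subseteq S'\subseteq V(G)$ and $u\notin S'$. If $S'$ contains a
vertex that is useful for $u$ with respect to $S$, then
$\pi_{S'}(u)<\pi_S(u)$.
\end{lemma}
\begin{proof}
Let $d$ be the distance from $u$ to $S'\setminus S$ in $G-S$. Then
$1\leq d\leq r$, and $d$ is smaller than the last entry of $\pi_S(u)$.
Every $S$-path from $u$ of length at most $d$ is an $S'$-path, and
every $S'$-path that ends in $S$ is an $S$-path. Hence for $s\in S$ and
$e\leq d$ we have $d_S(u,s)=e$ if and only if $d_{S'}(u,s)=e$.
Moreover, the minimum of $d_{S'}(u,s)$ over $s\in S'\setminus S$ is $d$.

Let $k$ be the number of vertices $s\in S$ with $d_S(u,s)\leq d$; we
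have $k<t$. The two profiles agree in their first $k$ entries. Entry
$k+1$ equals $d$ in $\pi_{S'}(u)$ and exceeds $d$ in $\pi_S(u)$.
\end{proof}

The strategy rests on two lemmas. The first one provides a small set
that contains useful vertices for all saturated vertices at once.

\begin{lemma}\label{lem:useful}
Suppose $G$ has no $r$-shallow subdivision of $K_t$. For every
$S\subseteq V(G)$ there is a set $W\subseteq V(G)\setminus S$ of size at
most $Q|S|^2/2$ that contains a useful vertex for every saturated vertex.
\end{lemma}

Adding $W$ to $S$ and repeating would square the size of $S$ each time,
and would again lead to a doubly exponential bound. The second lemma
allows splitter to obtain the same progress at a cost that is only
logarithmic in $|W|$.

\begin{lemma}\label{lem:separator}
Let $\rho\geq1$ and suppose $K_t\not\minor_\rho G$. For every non-empty
$X\subseteq V(G)$ there is a set $Z$ of at most $9t^4(\rho+1)^2$
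vertices such that $|N_\rho^{G-Z}(v)\cap X|\leq\frac23|X|$ for all
$v\notin Z$.
\end{lemma}

Such \emph{balanced neighbourhood separators} go back to
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{structural}; see
also~\cite[Appendix~A]{strong}. A polynomial bound on their size, under
the assumption $K_t\not\minor_{5\rho+1}G$, follows from the work of
Bousquet et al.~\cite{brambles}. We give a proof that needs only depth
$\rho$ and finds the separator quickly. First we derive the theorem.

\subparagraph*{Strategy.} Splitter maintains a set $S$, initially
empty, which is disjoint from the arena. She \emph{removes} a set $Z$
in $|Z|+1$ rounds as follows. She devotes one round to each $z\in Z$,
in which she deletes $z$ if it lies in connector's ball, and plays
arbitrarily otherwise. Now $Z$ is disjoint from the arena, and she adds
it to $S$. Then she plays one more round arbitrarily. After every
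removal, connector's latest choice $v$ lies outside $S$, and
\begin{equation}\label{eq:arena}
\text{the arena is contained in }N_r^{G-S}(v).
\end{equation}

Splitter starts by removing the empty set, and then plays in
\emph{phases}. At the start of a phase she takes the set $W$ given by
Lemma~\ref{lem:useful} for the current $S$, and puts $X:=W\cup\{v\}$.
As long as $X$ is non-empty, she repeats two steps.
\begin{enumerate}
\item She applies Lemma~\ref{lem:separator} to $G-S$ and $X$, with
$\rho=2r$, and removes the resulting set $Z$.
\item She replaces $X$ by $X\cap N_{2r}^{G-S}(v)$, where $S$ and $v$
have their new values.
\end{enumerate}
The size of $X$ is multiplied by at most $2/3$ in every iteration. The
phase ends when $X$ is empty.

\subparagraph*{Analysis.} We show that every phase decreases the
profile of every vertex that survives it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
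Let $S_0$ and $S_1$ be the values of $S$ at the start and at the end of
a phase, and let $u$ belong to the arena at its end. The initial set
$X$ contains a vertex $z$ that is useful for $u$ with respect to $S_0$.
Indeed, if $u$ is saturated then $W$ contains one, and otherwise $v$ is
useful by~\eqref{eq:arena}. Let $P$ be a shortest $u$--$z$ path in
$G-S_0$.

Suppose $P$ avoids $S_1$. After each removal in the phase we then have
$\dist_{G-S}(u,z)\leq r$, and $\dist_{G-S}(v,u)\leq r$
by~\eqref{eq:arena}. So $z$ never leaves $X$, a contradiction. Thus
$S_1$ contains a vertex of $P$, and Lemma~\ref{lem:profile} gives
$\pi_{S_1}(u)<\pi_{S_0}(u)$. As there are only $Q$ profiles, no vertex
survives $Q$ phases.

Let $p=9t^4(2r+1)^2$ and $\ell=\lceil CpQ\log Q\rceil$ for a constant
$C$. A phase that starts within the first $\ell$ rounds has
$|S_0|\leq\ell$, and hence begins with $|X|\leq Q\ell^2$. It lasts at
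most
\[
R:=(p+1)\bigl(1+\log_{3/2}(Q\ell^2)\bigr)
\]
rounds. Since $p\leq81Q^4$, we have $R=\Oof(p(\log Q+\log C))$.
Therefore $1+QR\leq\ell$ for a sufficiently large absolute constant
$C$, and splitter wins within $\ell$ rounds.

In the proofs below, the set $W$ is found greedily after one
breadth-first search from each $s\in S$ in $G-(S\setminus\{s\})$. The
set $Z$ is found using at most $t(|X|+1)$ breadth-first searches. Both
$|S|$ and $|X|$ are bounded by $\min\{Q\ell^2,|V(G)|\}$, which gives
the running time.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:useful}]
For each saturated $u$, choose $t$ distinct vertices of $S$ that
realise the entries of $\pi_S(u)$; call them the \emph{ends} of $u$.
Choose a shortest $S$-path from $u$ to each end, and let $I_u$ consist
of the vertices of these paths outside $S$. Then $|I_u|\leq rt\leq Q$,
and every vertex of $I_u$ is useful for $u$. Any two ends of $u$ are
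joined by a path of length at most $2r$ with interior in $I_u$.

Take a maximal family of pairwise disjoint sets $I_u$, and let $W$ be
its union. Then $W$ meets every set $I_u$. Go through the family, and
assign to each member a pair of its ends that has not been assigned
before. If this fails at some $I_u$, then all $\binom t2$ pairs of ends
of $u$ are assigned to distinct earlier members. The paths through
these members form an $r$-shallow subdivision of $K_t$, a
contradiction. So the family has at most $\binom{|S|}{2}$ members, and
$|W|\leq Q|S|^2/2$.
\end{proof}

The next proof builds a minor from random paths with small overlap, in
the spirit of the arguments with flows of low congestion used
in~\cite{kl}.

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
Let $\theta=1/(9t^3(\rho+1))$ and $Z_0=\emptyset$. For $i=1,\ldots,t$
we proceed as follows. If every ball of radius $\rho$ in $G-Z_{i-1}$
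contains at most $\frac23|X|$ vertices of $X$, we return $Z_{i-1}$.
Otherwise, pick $v_i$ such that $X_i:=N_\rho^{G-Z_{i-1}}(v_i)\cap X$
has more than $\frac23|X|$ elements. For each $w\in X_i$, fix a
$v_i$--$w$ path $P_i(w)$ of length at most $\rho$ in $G-Z_{i-1}$.
Define
\[
a_i(x):=\frac{|\{w\in X_i : x\in V(P_i(w))\}|}{|X|},\qquad
Z_i:=\{x : a_1(x)+\dots+a_i(x)\geq\theta\}.
\]
We have $\sum_xa_i(x)\leq\rho+1$, and so
$|Z_i|\leq t(\rho+1)/\theta=9t^4(\rho+1)^2$. It suffices to show that
if no set is returned, then $K_t\minor_\rho G$.

Independently for each pair $i<j$, choose a uniformly random vertex
$w\in X_i\cap X_j$, and put $P_{ij}:=P_i(w)$ and $P_{ji}:=P_j(w)$. As
$|X_i\cap X_j|>|X|/3$, a given vertex $x$ lies on $P_{ij}$ with
probability at most $3a_i(x)$, for all $i\neq j$. A \emph{collision} is
an intersection of two paths $P_{ik}$ and $P_{jl}$ with $i<j$ and
$\{i,k\}\neq\{j,l\}$. Two such paths are independent. Furthermore,
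$a_j(x)>0$ implies $x\notin Z_{j-1}$, that is,
$\sum_{i<j}a_i(x)<\theta$. Hence a collision occurs with probability at
most
\[
9(t-1)^2\sum_{j=1}^t\sum_x a_j(x)\sum_{i<j}a_i(x)
\ \leq\ 9(t-1)^2\,t\,(\rho+1)\,\theta\ <\ 1.
\]

Fix an outcome without collisions, and let $i<j$. The paths $P_{ij}$
and $P_{ji}$ intersect. However, $v_i$ is not on $P_{ji}$, because it
lies on $P_{ik}$ for some $k\notin\{i,j\}$. Shorten $P_{ij}$ to its
longest initial segment that avoids $P_{ji}$; this segment ends in a
neighbour of $P_{ji}$. After doing this for all $i<j$, the sets
$\bigcup_{j\neq i}V(P_{ij})$, for $1\leq i\leq t$, are disjoint, are
pairwise joined by edges, and have radius at most $\rho$.
\end{proof}

Conversely, if $K_t\minor_\rho G$, then $\spl_{3\rho+1}(G)\geq t$, by
the argument of~\cite{gks}. The union of any non-empty collection of
branch sets has radius at most $3\rho+1$, so connector can keep all
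intact branch sets in his ball, and splitter damages at most one per
round. Thus the two parameters are polynomially related, up to a
constant factor in the radius.

\begin{corollary}
For every $r$ there is a constant $C_r$ with the following property. If
$\omega$ is the largest integer with $K_\omega\minor_{2r}G$, then
$\spl_r(G)\leq C_r\,\omega^{r+4}\log(2\omega)$ and
$\omega\leq\spl_{6r+1}(G)$.
\end{corollary}

\section{Nests in graphs excluding a shallow topological minor}
\label{sec:nests}

We now describe a structure on which connector can survive for a long
time. It gives the lower bound for Theorem~\ref{thm:main}, and it will
link the game to the colouring numbers.

An \emph{$r$-nest of depth $h$} in $G$ is a family of vertex sets
$B_x$, indexed by the binary words $x$ of length at most $h$, with the
following properties.
\begin{enumerate}
\item If $|x|<h$, then $B_{x0}$ and $B_{x1}$ are disjoint subsets of $B_x$.
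\item If $|x|=h$, then $B_x$ consists of a single vertex, called a
\emph{tip}.
\item Each $B_x$ has a \emph{centre}, which is a vertex of $B_x$ whose
distance in $G[B_x]$ is at most $r$ to every tip in $B_x$, and at most
$2r$ to every other vertex of $B_x$.
\end{enumerate}
We write $\nest_r(G)$ for the maximum depth of an $r$-nest in $G$.

\begin{lemma}\label{lem:connector}
If $G$ has a nest of depth $h$ whose sets have radius at most $\rho$,
then $\spl_\rho(G)\geq h+1$. In particular,
$\spl_{2r}(G)\geq\nest_r(G)+1$.
\end{lemma}
\begin{proof}
If the arena contains $B_x$, where $|x|<h$, then connector can choose a
ball that contains $B_x$. Splitter's move leaves $B_{x0}$ or $B_{x1}$
intact. So after $h$ rounds the arena still contains a tip.
\end{proof}

The following graphs are a binary version of those used by Grohe et
al.~\cite{covering} to bound the weak colouring numbers from below.

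\begin{theorem}\label{thm:lower}
There is a graph $G$ of treewidth at most $t-2$, and hence without a
minor $K_t$, such that
$\spl_r(G)\geq\binom{r+t-2}{t-2}\geq Q/(r+1)^2$.
\end{theorem}
\begin{proof}
For all $k,\rho\geq0$ we construct a graph $G(k,\rho)$ of treewidth at
most $k$ with a $\rho$-nest of depth $\binom{\rho+k}{k}-1$ whose sets
have radius at most $\rho$. By Lemma~\ref{lem:connector}, we can then
take $G=G(t-2,r)$.

If $k=0$ or $\rho=0$, take a single vertex. Otherwise, start with
$G(k,\rho-1)$ and its nest. For each tip $v$, add two new copies of
$G(k-1,\rho)$, and join $v$ to all their vertices. Each copy together
with $v$ has treewidth at most $k$ and is attached at a single vertex,
so the treewidth remains at most $k$. Add the vertices of both copies
to every set of the nest that contains $v$. This increases the radii by
at most one. Below the set that used to be $\{v\}$, continue with the
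nests of the two copies. The resulting depth is
$\bigl(\binom{\rho+k-1}{k}-1\bigr)+1+\bigl(\binom{\rho+k-1}{k-1}-1\bigr)
=\binom{\rho+k}{k}-1$.
\end{proof}

Nests cannot be much deeper than this, even if only shallow
subdivisions are excluded. Lemma~\ref{lem:separator} is not available
under this weaker assumption, and we replace it by a count of tips.

\begin{theorem}\label{thm:nest}
If $G$ has no $r$-shallow subdivision of $K_t$, then
$\nest_r(G)<6Q\log(4Q)$.
\end{theorem}
\begin{proof}
Fix an $r$-nest of depth $h$, and let $D=(4Q)^3$. For a set $U$ of
tips, define
\[
\psi(U):=\max_x\ |U\cap B_x|\cdot2^{-(h-|x|)/2}.
\]
The set of all tips has value $2^{h/2}$, and discarding one tip
decreases the value by at most one.

\begin{claim}
Let $|S|\leq Q$, and let $U$ be a set of tips outside $S$ with
$\psi(U)\geq D$. Then there are $z\notin S$ and $U'\subseteq U$ such
that $\psi(U')\geq2\psi(U)/D$ and, with respect to $S$, the vertex $z$
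is useful for every $u\in U'$.
\end{claim}
\begin{claimproof}
Let $x$ attain the maximum in $\psi(U)$. We may assume that
$U\subseteq B_x$. If at least half of the vertices of $U$ are
saturated, then by Lemma~\ref{lem:useful} some vertex $z$ is useful for
at least $|U|/Q^3$ of them. They form a set $U'$ with
$\psi(U')\geq\psi(U)/Q^3$.

Otherwise, choose $i$ with $4Q\leq2^i<8Q$. Since
$2^i\leq\psi(U)\leq2^{(h-|x|)/2}$, we have $|x|+2i\leq h$. Consider the
$4^i$ sets $B_y$, where $y$ extends $x$ by $2i$ letters. They are
disjoint and cover $U$. By the choice of $x$, each contains at most
$|U|/2^i\leq|U|/(4Q)$ vertices of $U$. At most $Q$ of them meet $S$, so
the others together contain at least $|U|/4$ unsaturated vertices of
$U$. Hence some $B_y$ disjoint from $S$ contains a set $U'$ of at least
$|U|/4^{i+1}$ such vertices. The centre $z$ of $B_y$ is useful for all
of them, and
$\psi(U')\geq\psi(U)\cdot2^i/4^{i+1}\geq\psi(U)/(32Q)\geq2\psi(U)/D$.
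\end{claimproof}

In the situation of the claim, replace $S$ by $S\cup\{z\}$ and $U$ by
$U'\setminus\{z\}$. The new value of $\psi$ is at least
$2\psi(U)/D-1\geq\psi(U)/D$. By Lemma~\ref{lem:profile}, the profiles
of all remaining tips decrease. If $2^{h/2}\geq D^Q$, then starting
from $S=\emptyset$ and the set of all tips, we can do this $Q$ times
and still have a tip left. That tip has had $Q+1$ different profiles,
which is impossible. Thus $h<2Q\log D$.
\end{proof}

\section{Weak versus strong colouring numbers}\label{sec:colouring}

In this section we show that a large gap between the weak and the
strong colouring numbers is always explained by a deep nest.

\begin{theorem}\label{thm:wcol}
Let $G$ be a non-empty graph, and let $c=\col_{4r}(G)$ and
$h=\nest_r(G)$. Then
$\wcol_r(G)=\Oof\bigl(r^2c\log(2c)\cdot(h+1)\bigr)$.
\end{theorem}

Together with Lemma~\ref{lem:connector} and Theorem~\ref{thm:nest},
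this gives the following two bounds. The first one is a converse of
Theorem~\ref{thm:kprs}.

\begin{corollary}\label{cor:wcol}
Let $G$ be a non-empty graph and let $c=\col_{4r}(G)$.
\begin{enumerate}
\item We have $\wcol_r(G)=\Oof\bigl(r^2c\log(2c)\cdot\spl_{2r}(G)\bigr)$.
\item If $G$ has no $r$-shallow subdivision of $K_t$, then
$\wcol_r(G)=\Oof\bigl(r^2c\log(2c)\cdot Q\log Q\bigr)$.
\end{enumerate}
\end{corollary}

The factor $Q$ cannot be avoided, as there are graphs of treewidth
$t-2$ with $\wcol_r(G)=\binom{r+t-2}{t-2}$~\cite{covering}, and these
have $c\leq t-1$. On a class that excludes a fixed topological minor,
the second bound applies with the same $t$ for all $r$. The colouring
numbers of such a class may grow exponentially~\cite{covering}, but the
ratio between $\wcol_r$ and $c\log(2c)$ is polynomially bounded in $r$.

For the proof, let $V=V(G)$ and $M=\wcol_{4r}(G)$, and fix an order $L$
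that witnesses $M$. We will turn $L$ into an order whose quality
depends on $M$ only logarithmically. Define
\[
\cone(v):=\{u\in V : v\in\Wreach_{2r}[G,L,u]\}.
\]
Every vertex lies in at most $M$ cones.

A \emph{weighting} is a function $\mu\colon V\to\mathbb R_{>0}$, and
$\mu(X)$ denotes the total weight of a set $X$. We call $\mu$
\emph{peaked} if $\mu(\cone(v))\leq2M\mu(v)$ for all $v$. The
\emph{level} of a vertex $v$ is $\lfloor\log\mu(v)\rfloor$, and the
level of a path is the largest level of its vertices. Let
$\Lambda_\mu(u)$ be the set of levels of the paths of length at most
$r$ that start in $u$. Finally, put
\[
q:=6\lceil\log(4M)\rceil,\qquad K:=(2h+3)\,q,\qquad C:=96\,c\,(r+1).
\]

The proof uses three lemmas. The first says that an average vertex sees
few levels. The second says that after discarding a set of small
weight, few vertices of each level are seen. The third turns such
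statements about averages into statements about every vertex.

\begin{lemma}\label{lem:levels}
If $\mu$ is peaked, then
$\sum_{u\in V}\mu(u)\,|\Lambda_\mu(u)|\leq K\mu(V)$.
\end{lemma}

\begin{lemma}\label{lem:thin}
For every weighting $\mu$ there is a set $Z$ with
$\mu(Z)\leq6c\,\mu(V)/C$ such that the following holds for all integers
$j$. If a set of radius at most $r$ avoids $Z$ and has no vertex of
level above $j$, then it contains fewer than $C$ vertices of level
$j-1$ or $j$.
\end{lemma}

\begin{lemma}\label{lem:fixedpoint}
Let $\mathcal F$ be a finite set of non-negative functions on $V$.
Suppose that for every weighting $\alpha$ we are given
$f_\alpha\in\mathcal F$ with $\sum_v\alpha(v)f_\alpha(v)\leq\alpha(V)$.
Then there is a weighting $\alpha^*$ such that for every neighbourhood
of $\alpha^*$, some random weighting $\alpha$, taking finitely many
values in this neighbourhood, satisfies $\mathbb E\,f_\alpha(v)\leq2$
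for all $v\in V$.
\end{lemma}

\subparagraph*{Construction.} Define a linear map $T$ on $\mathbb R^V$
by $(T\alpha)(v)=\alpha(\cone(v))/(2M)$. Its $\ell_1$-operator norm is
at most $1/2$. For a weighting $\alpha$, let
$\mu_\alpha:=\sum_{k\geq0}T^k\alpha$. This depends continuously on
$\alpha$, and $\mu_\alpha(V)\leq2\alpha(V)$. From
$\mu_\alpha=\alpha+T\mu_\alpha$ we see that $\mu_\alpha\geq\alpha$ and
that $\mu_\alpha$ is peaked. Let $Z_\alpha$ be the set given by
Lemma~\ref{lem:thin} for $\mu_\alpha$, and let
\[
f_\alpha(u):=\frac{|\Lambda_{\mu_\alpha}(u)|}{4K}
+4(r+1)\cdot\mathbf 1_{Z_\alpha}(u).
\]
Only finitely many functions arise in this way. By
Lemmas~\ref{lem:levels} and~\ref{lem:thin},
\[
\sum_u\alpha(u)f_\alpha(u)\leq\sum_u\mu_\alpha(u)f_\alpha(u)
\leq\tfrac14\mu_\alpha(V)+\tfrac14\mu_\alpha(V)\leq\alpha(V).
\]
Let $\alpha^*$ be given by Lemma~\ref{lem:fixedpoint}, and let
$\mu^*=\mu_{\alpha^*}$. We define $L^*$ to be any linear order in which
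vertices of higher $\mu^*$-level are smaller.

\subparagraph*{Analysis.} We verify that $L^*$ witnesses the claimed bound.

\begin{proof}[Proof of Theorem~\ref{thm:wcol}]
For all $\alpha$ in some neighbourhood of $\alpha^*$, every vertex of
$\mu^*$-level $j$ has $\mu_\alpha$-level $j-1$ or $j$. The same then
holds for paths. Lemma~\ref{lem:fixedpoint} gives a random $\alpha$ in
this neighbourhood such that for all $u\in V$,
\[
\mathbb E\,|\Lambda_{\mu_\alpha}(u)|\leq8K
\qquad\text{and}\qquad
\Pr[u\in Z_\alpha]\leq\frac1{2(r+1)}.
\]
Fix $u$. Some outcome has $|\Lambda_{\mu_\alpha}(u)|\leq8K$, and
therefore $|\Lambda_{\mu^*}(u)|\leq16K$.

Let $R_j$ be the set of vertices of $\mu^*$-level $j$ in
$\Wreach_r[G,L^*,u]$, and suppose it is non-empty. For each $w\in R_j$,
fix a path $P_w$ witnessing that $w$ is weakly $r$-reachable from $u$.
This path has $\mu^*$-level $j$, so $j\in\Lambda_{\mu^*}(u)$. Each
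$P_w$ meets $Z_\alpha$ with probability at most $1/2$. Hence for some
outcome, at least half of these paths avoid $Z_\alpha$. Their union has
radius at most $r$, has no vertex of $\mu_\alpha$-level above $j$, and
contains at least $|R_j|/2$ vertices of $\mu_\alpha$-level $j-1$ or
$j$. By the choice of $Z_\alpha$, we get $|R_j|<2C$.

It follows that
$|\Wreach_r[G,L^*,u]|\leq32KC=\Oof\bigl(rc\,(h+1)\log(2M)\bigr)$.
Finally, $M\leq c^{4r}$ by~\eqref{eq:ky}.
\end{proof}

We turn to the lemmas. Nests enter only in the first one.

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Fix a residue class modulo $q$, and let $k(u)$ be the number of
elements of $\Lambda_\mu(u)$ in this class. It suffices to prove that
$E:=\sum_u\mu(u)k(u)/\mu(V)$ is at most $2h+3$.

For a vertex $u$, let $j_1>\dots>j_{k(u)}$ be these elements. Choose a
path $P_i(u)$ from $u$ of length at most $r$ and level $j_i$, and let
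$v_i(u)$ be its smallest vertex in $L$. The path lies in
$\cone(v_i(u))$, so $2^{j_i}/(2M)\leq\mu(v_i(u))<2^{j_i+1}$. By the
choice of $q$,
\begin{equation}\label{eq:decay}
\mu(v_{i+1}(u))\leq(4M)^{-5}\mu(v_i(u)).
\end{equation}
The paths $P_i(u)$ and $P_{i+1}(u)$ show that the larger of $v_i(u)$
and $v_{i+1}(u)$ in $L$ lies in the cone of the smaller. As $\mu$ is
peaked, \eqref{eq:decay} excludes $v_i(u)\in\cone(v_{i+1}(u))$. Hence
\begin{equation}\label{eq:order}
v_i(u)<_Lv_{i+1}(u)\qquad\text{and}\qquad v_{i+1}(u)\in\cone(v_i(u)).
\end{equation}

The prefixes of the sequences $(v_1(u),\ldots,v_{k(u)}(u))$, $u\in V$,
form a tree, whose root is the empty sequence. For a node $\sigma$, let
$U_\sigma$ be the set of vertices whose sequence begins with $\sigma$,
and let $m(\sigma)=\mu(U_\sigma)/\mu(V)$. Then $E$ is the sum of
$m(\tau)$ over all non-root nodes $\tau$. Let $w(\sigma)=\mu(v)/\mu(V)$
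if $\sigma$ ends with $v$, and let $w(\sigma)=1$ for the root. If
$\sigma$ ends with $v$, then $U_\sigma\subseteq\cone(v)$. Together
with~\eqref{eq:order}, this shows that every node satisfies
\begin{equation}\label{eq:masses}
m(\sigma)\leq2Mw(\sigma)\qquad\text{and}\qquad
\sum_{\tau\text{ child of }\sigma}w(\tau)\leq2Mw(\sigma).
\end{equation}

Let $\sigma$ be a non-root node that ends with $v$. Let $B_\sigma$ be
the union of the vertex sets of the paths $P_i(u)$ with $u\in U_\sigma$
and $|\sigma|\leq i\leq k(u)$. In $G[B_\sigma]$, the distance from $v$
is at most $r$ to each vertex of $U_\sigma$, and at most $2r$ to every
other vertex. By~\eqref{eq:order}, $v$ is the smallest vertex of
$B_\sigma$. Define the \emph{rank} of $\sigma$ as the maximum depth of
an $r$-nest with all sets inside $B_\sigma$ and all tips in $U_\sigma$.
Ranks lie between $0$ and $h$, and do not increase from a node to its
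children.

\begin{claim}
A non-root node $\sigma$ has at most $M$ children of the same rank as
$\sigma$.
\end{claim}
\begin{claimproof}
Suppose there are more. Among them, let $\tau$ be the one whose last
vertex $v$ is largest in $L$. If another of these children, $\tau'$,
has $B_\tau\cap B_{\tau'}\neq\emptyset$, then its last vertex belongs
to $\Wreach_{4r}[G,L,v]\setminus\{v\}$. This can happen for at most
$M-1$ children, so some $B_{\tau'}$ is disjoint from $B_\tau$. Take
nests that witness the ranks of $\tau$ and $\tau'$, and put $B_\sigma$
on top of them. The result is an $r$-nest whose depth exceeds the rank
of $\sigma$, a contradiction.
\end{claimproof}

From now on, sums range over the non-root nodes $\tau$, and $\sigma$
denotes the parent of $\tau$. Call $\tau$ \emph{heavy} if $|\tau|\geq2$
and $m(\tau)\geq m(\sigma)/(4M)$, and let $E'$ be the contribution of
the heavy nodes to $E$. The nodes that have length one, or smaller rank
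than their parent, contribute at most $h+1$, because every sequence has
at most $h+1$ such prefixes. By the claim, the remaining nodes that are
not heavy contribute at most $E/4$. Thus
\begin{equation}\label{eq:E}
E\leq h+1+E/4+E'.
\end{equation}

To bound $E'$, let $g(\tau)=\frac{w(\tau)}{m(\tau)}\big/
\frac{w(\sigma)}{m(\sigma)}$. The product of $g$ over the non-empty
prefixes of any one sequence telescopes, and by~\eqref{eq:masses} it is
at least $1/(2M)$. Taking logarithms and averaging with respect to
$\mu$ gives the first of the following inequalities. The second follows
from~\eqref{eq:masses} by grouping the nodes according to their parents:
\[
\sum_\tau m(\tau)\log g(\tau)\geq-\log(2M),\qquad
\sum_\tau m(\tau)g(\tau)\leq2M(E+1).
\]
Since $\log y\leq y$ for $y>0$, every $\tau$ satisfies
$\log g(\tau)\leq\log(2M)+g(\tau)/(2M)$. If $\tau$ is heavy, then
$g(\tau)\leq(4M)^{-4}$ by~\eqref{eq:decay}, so the inequality remains
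true after subtracting $4\log(4M)$ from its right-hand side. Therefore
\[
-\log(2M)\leq E\log(2M)+(E+1)-4E'\log(4M),
\]
that is, $E'\leq(E+1)/4$. Now~\eqref{eq:E} yields $E\leq2h+5/2$.
\end{proof}

The greedy step in the next proof is the one used in~\cite{brambles} to
hit a shallow bramble.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $L'$ be an order that witnesses $\col_{4r}(G)=c$. Fix $j$, and let
$X_j$ be the set of vertices of level $j-1$ or $j$. Call a set
\emph{crowded} if it has radius at most $r$, has no vertex of level
above $j$, and contains at least $C$ vertices of $X_j$. Start with
$Z_j=\emptyset$. While there are crowded sets that avoid $Z_j$, choose
among them a set $A$ whose $L'$-minimum $a$ is as large as possible.
Add to $Z_j$ all vertices of $\Sreach_{4r}[G,L',a]$ of level at most
$j$.

This step hits every crowded set $B$ that meets $A$ and was not hit
before. This is clear if $a\in B$. Otherwise, the minimum of $B$ is
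smaller than $a$, and $G[A\cup B]$ contains a path of length at most
$4r$ from $a$ to it. The first vertex on this path that is smaller than
$a$ lies in $B$ and in $\Sreach_{4r}[G,L',a]$.

Consequently the chosen sets are pairwise disjoint, and
$|Z_j|\leq c|X_j|/C$. Let $Z=\bigcup_jZ_j$. A vertex $v$ of level $i$
belongs only to $X_i$ and $X_{i+1}$, and $2^{i+1}+2^{i+2}\leq6\mu(v)$.
Hence $\mu(Z)\leq\frac cC\sum_j2^{j+1}|X_j|\leq6c\,\mu(V)/C$.
\end{proof}

For the last lemma we use Kakutani's theorem~\cite{kakutani}. Let $Y$
be a non-empty compact convex subset of a Euclidean space, and let
$\Phi$ assign a non-empty convex subset of $Y$ to each point of $Y$. If
the graph of $\Phi$ is closed, then $y\in\Phi(y)$ for some $y\in Y$.

\begin{proof}[Proof of Lemma~\ref{lem:fixedpoint}]
Let $n=|V|$ and $I=[1,3n]^V$. For $\alpha\in I$, let $F(\alpha)$ be the
convex hull of those $f\in\mathcal F$ for which $\alpha$ lies in the
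closure of $\{\beta : f_\beta=f\}$. As $\mathcal F$ is finite, the
graph of $F$ is closed. By continuity and linearity, every
$y\in F(\alpha)$ satisfies $\sum_v\alpha(v)y(v)\leq\alpha(V)$. For $y$
in the convex hull of $\mathcal F$, let $H(y)$ be the set of points
$\alpha\in I$ that maximise $\sum_v\alpha(v)(y(v)-2)$. Kakutani's
theorem, applied to $(\alpha,y)\mapsto H(y)\times F(\alpha)$, gives
$\alpha^*$ and $y$ with $\alpha^*\in H(y)$ and $y\in F(\alpha^*)$.

If $\alpha^*(v)>1$, then $y(v)\geq2$. Hence
$2(\alpha^*(V)-n)\leq\sum_v\alpha^*(v)y(v)\leq\alpha^*(V)$, and so
$\alpha^*(V)\leq2n$. Since $y(v)>2$ would force $\alpha^*(v)=3n$, we
conclude that $y(v)\leq2$ for all $v$. By the definition of $F$, the
function $y$ is a convex combination of functions $f_\alpha$ with
$\alpha$ arbitrarily close to $\alpha^*$. The coefficients of this
combination give the required distribution.
\end{proof}

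\section{Conclusions}

We have determined, up to a polynomial factor, how long the splitter
game can last on graphs that exclude a shallow clique minor. To this
precision, graphs of bounded treewidth are already the worst case. The
same is true for the gap between the weak and the strong colouring
numbers, up to a logarithmic factor and a constant factor in the radius.

Several questions remain. For fixed $r$, the maximum length of the game
has order between $t^r$ and $t^{r+4}\log t$, and we do not know the
exact exponent. The order of Section~\ref{sec:colouring} comes from a
fixed-point theorem, and it would be useful to compute an order of the
same quality in polynomial time. Finally, the flipper
game~\cite{flipper} plays the role of the splitter game for monadically
stable classes. It is natural to ask whether separators and profiles
can be combined there to give comparable bounds.

\end{document}
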